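\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfC}{{\mathbf C}}
\newcommand{\db}{\overline\partial}
\newcommand{\X}{\mathcal X}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Fut}{\operatorname{Fut}}

\title[Weighted solitons on the Kuranishi family]{Weighted solitons on the Kuranishi family:\\ a proof without K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Futaki proved that all members of the Kuranishi family of a Fano manifold with a weighted soliton carry weighted solitons exactly when the torus-equivariant automorphism group does not jump. We give a direct proof. It rests on one Bochner identity and one application of Stokes' theorem, each used in both directions, and on the solvability of the nondegenerate Dirichlet problem for the complex Monge-Amp\`ere equation. K-stability, pluripotential theory and weighted extremal metrics are not used.
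\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a Fano manifold of dimension $m$, and $T\subset\Aut(M)$ is a compact torus with Lie algebra $\mathfrak t$. The lift of $T$ to $K_M^{-1}$ assigns to each $T$-invariant K\"ahler form $\omega\in2\pi c_1(M)$ a moment map $\mu_\omega:M\to\mathfrak t^*$, whose image is a fixed polytope $\Delta$. Given a positive smooth function $v$ on $\Delta$, one calls $\omega$ a {\it $v$-soliton} if
$$\Ric(\omega)-\omega=i\partial\db\log v(\mu_\omega).$$

Fix a $v$-soliton $\omega$ and put $f=\log v(\mu_\omega)$. Let $\db_f^*$ be the adjoint of $\db$ for the volume form $e^f\omega^m$, and let $\mathcal H\cong H^1(M,T'M)$ be the corresponding space of harmonic forms. For $t$ in a small ball $B\subset\mathcal H$ centered at $0$, let $\varphi(t)\in A^{0,1}(T'M)$ be the unique small solution of
\begin{equation}\label{Kur}
\db\varphi(t)=\tfrac12[\varphi(t),\varphi(t)],\qquad \db_f^*\varphi(t)=0,\qquad \varphi(t)-t\perp\mathcal H.
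\end{equation}
It is holomorphic in $t$, and the last condition only fixes the coordinates on $B$. The {\it Kuranishi family} is $M\times B\to B$, with the complex structure whose $(0,1)$-vectors are spanned by those of $B$ and by
$$T_{\bar j}=\frac{\partial}{\partial\bar z^j}-\varphi^k{}_{\bar j}(t)\frac{\partial}{\partial z^k}.$$
Its fibers are denoted by $M_t$. As in \cite{Fut23}, all the groups $\Aut(M_t)$ are regarded as groups of diffeomorphisms of $M$, and $v$-solitons on $M_t$ refer to the given action of $T$. In particular, a $v$-soliton on $M_t$ presupposes $T\subset\Aut(M_t)$.

We write $\Aut^T(M_t)$ for the centralizer of $T$, and $\Aut^T_0(M_t)$ for its identity component. Let $G$ be the identity component of the group of holomorphic isometries of $(M_0,\omega)$ commuting with $T$.

\begin{theorem}[Futaki \cite{Fut23}]\label{Main}
If $B$ is small enough, the following are equivalent.
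\begin{enumerate}
\item[(1)] Every $M_t$, $t\in B$, has a $v$-soliton.
\item[(2)] For every $t\in B$, $T\subset\Aut(M_t)$ and $\dim\Aut^T(M_t)=\dim\Aut^T(M_0)$.
\item[(3)] For every $t\in B$, $T\subset\Aut(M_t)$ and $\Aut_0^T(M_t)\cong\Aut_0^T(M_0)$.
\item[(4)] $G$ acts trivially on $\mathcal H$.
\end{enumerate}
\end{theorem}

The K\"ahler-Einstein case is due to Cao-Sun-Yau-Zhang \cite{CSYZ}; see also the survey \cite{Fut26}. Condition (4) is an intermediate step in \cite{CSYZ} and \cite{Fut23}. We take it from there, together with the degeneration that arises when it fails.

In \cite{Fut23} the solitons are constructed by deforming weighted extremal metrics \cite{Lah}, \cite{RST}, and then applying a formula from \cite{FSZ} for the Ricci potentials of $M_t$. The converse quotes the K-polystability of $v$-solitons \cite{HL}, \cite{LiC}, \cite{BLXZ}, which extends results of Tian \cite{Tian}, Berman \cite{Ber} and Berman-Witt Nystr\"om \cite{BWN}. Behind that theorem lie weak geodesics, weighted pluripotential theory, and Berndtsson's convexity theorem for non-smooth metrics with its equality case \cite{Bo15}.

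The proof below uses none of these results. Its main point is that one need not pass to a weak geodesic or analyze an equality case. If the general fiber of the degeneration has a soliton, then $\partial/\partial\tau$ on the base has smooth lifts that are bounded in $L^2$ and almost holomorphic on the fibers (Proposition \ref{lifts}). One integration by parts against the Kodaira-Spencer class shows that such lifts do not exist (Lemma \ref{KS}). The same lemma also proves that (2) implies (4). Beyond textbook material we quote only the existence of smooth solutions of a Dirichlet problem (Theorem \ref{Dir}), which involves neither solitons nor Fano manifolds.

Several ingredients are known, although we prove them here. Lemma \ref{eigen} is from \cite{Fut88}. Lemma \ref{curv} is a case of Berndtsson's curvature formula \cite{Bo09}, and the use of a fixed auxiliary metric to get uniform bounds is from \cite{Bo15}. Lemma \ref{Stokes} is of Duistermaat-Heckman type \cite{DH}. The Dirichlet problem on a smooth degeneration appears in \cite{CT}, and combining it with Berndtsson's positivity is Berman's idea \cite{Ber}. Proposition \ref{open} adapts the deformation argument for K\"ahler-Ricci solitons in \cite{PS}, \cite{LiH}, and ends with the argument of Tian-Zhu \cite{TZ} for the uniqueness of the soliton vector field.

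Section 2 contains the two identities. In Section 3 we apply them to deformations and to degenerations of solitons. In Section 4 we prove Lemma \ref{KS} and Theorem \ref{Main}.

\section{Volume forms and moment maps}

Let $\nu$ be a smooth volume form on a complex manifold $X$. Write locally $\nu=e^{-\phi}\prod_a i\,dz^a\wedge d\bar z^a$. Its curvature form, and the divergence of a $(1,0)$-vector field $V$, are
$$\omega_\nu=i\partial\db\phi,\qquad \Div_\nu V=\partial_aV^a-V^a\phi_a.$$
Put $W=(\db V)(\overline V)=\overline{V^b}\,\partial_{\bar b}V^a\,\partial_a$. The product rule gives the Bochner identity
\begin{equation}\label{Boch}
\Div_\nu W-\overline V(\Div_\nu V)=\phi_{a\bar b}V^a\overline{V^b}+\partial_{\bar b}V^a\,\overline{\partial_{\bar a}V^b}.
\end{equation}
Suppose that $V=\grad'u$ for some K\"ahler metric $g$, that is, $g_{a\bar l}V^a=u_{\bar l}$. Then
\begin{equation}\label{sym}
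g_{a\bar l}\,\partial_{\bar k}V^a=\partial_{\bar k}\partial_{\bar l}u-V^a\partial_{\bar k}g_{a\bar l}
\end{equation}
is symmetric in $k$ and $l$, so the last term of \eqref{Boch} is $|\db V|_g^2$.

\begin{lemma}\label{eigen}
Let $X$ be compact and $\omega_\nu>0$. Put $Lu=\Div_\nu\grad'u$, the gradient being that of $\omega_\nu$. Then $\grad'$ maps $\Ker(L+1)\subset C^\infty(X,\bfC)$ isomorphically onto the space of holomorphic vector fields.
\end{lemma}

\begin{proof}
If $Lu=-u$ and $V=\grad'u$, then $-\overline V(\Div_\nu V)=|V|^2$. So \eqref{Boch} reads $\Div_\nu W=|\db V|^2$, and integration gives $\db V=0$. Conversely, if $V$ is holomorphic, then $\partial_{\bar b}\Div_\nu V=-\phi_{a\bar b}V^a$. Hence $V\mapsto-\Div_\nu V$ is the inverse map.
\end{proof}

Let $\xi$ be a real holomorphic vector field preserving $\nu$, with $(1,0)$-part $\xi'$. Then
$$\mu_\nu^\xi:=-i\Div_\nu\xi'$$
is real, and $\iota_\xi\omega_\nu=d\mu^\xi_\nu$. If $X$ is compact, then $\int_X\mu_\nu^\xi\,\nu=0$. When $T$ acts holomorphically and preserves $\nu$, the functions $\mu_\nu^\eta$, $\eta\in\mathfrak t$, form the canonically normalized moment map $\mu_\nu:X\to\mathfrak t^*$. We extend $v$ to a positive smooth function on $\mathfrak t^*$. For compact $X$ of dimension $m$, and $\xi$ commuting with $T$, the weighted Futaki invariant is
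$$\Fut_v(X,\xi)=\int_X\mu^\xi_\nu\,v(\mu_\nu)\,\omega_\nu^m.$$
Lemma \ref{Stokes} will show that it does not depend on $\nu$.

Now let $\tau:\X\to D$ be the restriction to the closed unit disc of a complex analytic family with compact connected fibers $X_\tau$ of dimension $m$. A {\it lift} is a smooth $(1,0)$-vector field $V$ with $V\tau=1$. For a lift, $\db V$ will mean the derivative along the fibers, which lies in $A^{0,1}(T'X_\tau)$. We write $\|\cdot\|_\tau$ and $\|\cdot\|$ for the $L^2$-norms on $X_\tau$ and $\X$ given by a fixed Hermitian metric on $\X$. Any two choices give uniformly equivalent norms.

For a volume form $\nu=\nu_\tau\wedge i\,d\tau\wedge d\bar\tau$ on $\X$ put
$$F(\tau)=-\log\int_{X_\tau}\nu_\tau.$$
If $V$ is a lift, the divergence theorem applied to $\chi(\tau)V$, for test functions $\chi$, gives
\begin{equation}\label{mean}
\int_{X_\tau}(\Div_\nu V)\,\nu_\tau=\partial_\tau e^{-F}.
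\end{equation}

\begin{lemma}\label{curv}
Let $\Omega$ be a K\"ahler form on $\X$. Let $H$ be the lift orthogonal to the fibers and $\grad'$ the fiberwise gradient, both for $\Omega$. If $\omega_\nu\ge0$ and $V=H+\grad'u$ satisfies $\Div_\nu V=-\partial_\tau F$, then
$$\int_{X_\tau}|\db V|_\Omega^2\,\nu_\tau\le e^{-F}\,\partial_\tau\partial_{\bar\tau}F.$$
\end{lemma}

\begin{proof}
Use coordinates with $z^0=\tau$. Since $V^0=1$, the field $W$ is tangent to the fibers, and only fiber indices contribute to the last term of \eqref{Boch}. For fiber indices $k,l$ the identity \eqref{sym} holds with $g$ the metric of $\Omega$. Thus \eqref{Boch} gives $\Div_\nu W+\partial_\tau\partial_{\bar\tau}F\ge|\db V|_\Omega^2$. Integrate over $X_\tau$.
\end{proof}

\begin{lemma}\label{Stokes}
Let $T$ act holomorphically on $\X$, preserving each fiber. Let $\xi$ be a real holomorphic vector field commuting with $T$, with $\xi\tau=ic\tau$ and $c\in\{0,1\}$. Let $\nu$ be invariant under $T$ and $\xi$, and put
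$$h=\mu_\nu^\xi-c,\qquad I(\tau)=\int_{X_\tau}h\,v(\mu_\nu)\,\omega_\nu^m.$$
Then $I(0)=\Fut_v(X_0,\xi)$, computed with $\nu_0$, and
\begin{equation}\label{St}
I(0)-I(1)=\frac{c}{2\pi(m+1)}\int_\X v(\mu_\nu)\,\omega_\nu^{m+1}.
\end{equation}
\end{lemma}

\begin{proof}
Along $X_0$, the component $ic\tau\partial_\tau$ of $\xi'$ contributes $c$ to $\mu_\nu^\xi$. This gives the first claim.

Let $N=\tau^{-1}[0,1]$. For $\eta=\xi$ or $\eta\in\mathfrak t$ we have
$$(m+1)\,d\mu_\nu^\eta\wedge\omega_\nu^m=\iota_\eta\,\omega_\nu^{m+1}.$$
If $\eta$ is tangent to the fibers, this form vanishes on $N$, because $\dim N=2m+1$. Hence $v(\mu_\nu)\omega_\nu^m$ is closed on $N$, and Stokes' theorem gives
$$I(1)-I(0)=\frac1{m+1}\int_N v(\mu_\nu)\,\iota_\xi\,\omega_\nu^{m+1}.$$
For $c=0$ the integral is zero. For $c=1$ the flow of $\xi$ sweeps out $\X$ from $N$ in time $2\pi$, and $\iota_{\partial_\theta}(dr\wedge d\theta)=-dr$ for $\tau=re^{i\theta}$. So the integral equals $-\frac1{2\pi}\int_\X v(\mu_\nu)\omega_\nu^{m+1}$.
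\end{proof}

The case $c=0$ says that $\Fut_v$ is invariant under equivariant deformations. Applied to a product family, it shows that $\Fut_v$ is independent of the volume form. Moreover, the closedness of $v(\mu_\nu)\omega_\nu^m$ holds for every smooth function $v$ and over every segment in $D$. So the push-forward of $\omega_\nu^m|_{X_\tau}$ by $\mu_\nu$ does not depend on $\tau$. Taking supports, we see that all fibers on which $\omega_\nu$ is positive have the same moment polytope.

\section{Weighted solitons in families}

The soliton equation says that $\omega$ is the curvature form of $v(\mu_\omega)\omega^m$. So $v$-solitons correspond to $T$-invariant volume forms $\nu$ with
\begin{equation}\label{sol}
\omega_\nu>0,\qquad v(\mu_\nu)\,\omega_\nu^m=\nu.
\end{equation}
Let $\sigma=e^f\omega^m$ be the given solution on $M=M_0$. It is $G$-invariant. Let $\mathfrak g$ be the Lie algebra of $G$, and $\mathfrak z\supset\mathfrak t$ its center. By \eqref{sol},
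\begin{equation}\label{Fut0}
\Fut_v(M_0,\xi)=\int_M\mu_\sigma^\xi\,\sigma=0\qquad(\xi\in\mathfrak g).
\end{equation}

Let $L$ be the operator of Lemma \ref{eigen} for $\sigma$. It is self-adjoint in $L^2(\sigma)$. Choose a basis $\eta_k$ of $\mathfrak t$ and put $\ell_k=(\partial_k\log v)(\mu_\sigma)$, so that $\grad'f=i\sum\ell_k\eta_k'$. For $T$-invariant $u$ we get
\begin{equation}\label{L}
Lu=g^{a\bar b}(u_{a\bar b}+f_au_{\bar b})=g^{a\bar b}u_{a\bar b}+\tfrac12\sum\ell_k\,(J\eta_k)u,
\end{equation}
where $g$ is the metric of $\omega$. Thus $L$ is a real operator on $T$-invariant functions. This yields Matsushima's theorem in the following form.

\begin{lemma}\label{Mats}
We have $\dim_\bfC\Aut^T(M_0)=\dim G$. The real $G$-invariant elements of $\Ker(L+1)$ are the functions $\mu_\sigma^\zeta$, $\zeta\in\mathfrak z$.
\end{lemma}

\begin{proof}
For $\xi\in\mathfrak g$ we have $\grad'\mu_\sigma^\xi=i\xi'$, so $L\mu^\xi_\sigma=-\mu^\xi_\sigma$. Conversely, let $u\in\Ker(L+1)$ be real and $T$-invariant. Then $\xi'=-i\grad'u$ defines a $T$-invariant real holomorphic field $\xi$ with $\iota_\xi\omega=du$. So $\xi\in\mathfrak g$ and $u=\mu_\sigma^\xi$.

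Thus $\xi\mapsto\mu_\sigma^\xi$ identifies $\mathfrak g$, $G$-equivariantly, with the real $T$-invariant part of $\Ker(L+1)$. This gives the second claim. By \eqref{L} the whole $T$-invariant part is $\mathfrak g\otimes\bfC$, and Lemma \ref{eigen} gives the first claim.
\end{proof}

\begin{proposition}\label{open}
If $G\subset\Aut(M_t)$ for all $t\in B$, then $M_t$ has a $v$-soliton for all small $t$.
\end{proposition}

\begin{proof}
Let $C^{k,\alpha}_G$ denote the H\"older spaces of real $G$-invariant functions on $M$. For $(t,u,\zeta)$ near $0$ in $B\times C_G^{2,\alpha}\times\mathfrak z$, regard $\nu=e^{-u}\sigma$ as a volume form on $M_t$. Then $\omega_\nu>0$, and
$$\Psi(t,u,\zeta)=\log\frac{v(\mu_\nu)\,\omega_\nu^m}{\nu}-\mu_\nu^\zeta\ \in\ C_G^{0,\alpha}$$
is a smooth map with $\Psi(0)=0$. At $t=0$ we have $\mu_\nu^\eta=\mu_\sigma^\eta+\frac12(J\eta)u$. By \eqref{L}, the derivative of $\Psi$ in $(u,\zeta)$ at $0$ is therefore
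$$(u,\zeta)\mapsto(L+1)u-\mu_\sigma^\zeta.$$
This has finite-dimensional kernel, and it is onto by Lemma \ref{Mats} and the Fredholm alternative. The implicit function theorem gives a solution $(u,\zeta)$ of $\Psi=0$ for each small $t$, and $u$ is smooth by elliptic regularity.

Apply Lemma \ref{Stokes} with $c=0$ to the fibers $M_{\tau t}$ and the volume forms $e^{-|\tau|^2u}\sigma$. Using \eqref{Fut0}, $\Psi=0$ and $\int_M\mu_\nu^\zeta\,\nu=0$, we obtain
$$0=\Fut_v(M_t,\zeta)=\int_M\mu_\nu^\zeta\,\bigl(e^{\mu_\nu^\zeta}-1\bigr)\,\nu.$$
Since $x(e^x-1)>0$ for $x\neq0$, it follows that $\mu_\nu^\zeta=0$. So $\nu$ solves \eqref{sol}.
\end{proof}

We turn to degenerations. We need the following case of \cite[Theorem 1.1]{GL}, in which the required subsolution is $0$.

\begin{theorem}\label{Dir}
Let $(\X,\Omega)$ be a compact connected K\"ahler manifold of dimension $m+1\ge2$ with nonempty smooth boundary, and let $0<\epsilon<1$. Then there is a real $\psi\in C^\infty(\X)$ with
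$$\Omega+i\partial\db\psi>0,\qquad(\Omega+i\partial\db\psi)^{m+1}=\epsilon\,\Omega^{m+1},\qquad\psi|_{\partial\X}=0.$$
\end{theorem}

The solution is unique by the maximum principle, so it inherits the symmetries of $(\X,\Omega)$.

\begin{proposition}\label{lifts}
Let $\X\to D$ be a family of Fano manifolds with a holomorphic action of $T\times S^1$. Assume that $T$ preserves each fiber and that the generator $\xi$ of $S^1$ satisfies $\xi\tau=i\tau$. If $X_1$ has a $v$-soliton and $\Fut_v(X_0,\xi)=0$, then there are lifts $V_\epsilon$ on $\X$, $0<\epsilon<1$, with
$$\|V_\epsilon\|\le C,\qquad\|\db V_\epsilon\|^2\le C\epsilon.$$
Here and below $C$ denotes constants independent of $\epsilon$ and $\tau$.
\end{proposition}

\begin{proof}
{\it Step 1: the volume forms.} The flows of $\xi$ and $J\xi$ identify $\X\setminus X_0$ equivariantly with $X_1\times(D\setminus\{0\})$. So the soliton gives an invariant volume form $\rho'$ on $\X\setminus X_0$ that solves \eqref{sol} on each fiber. Near $X_0$ take a volume form $\rho''$ with positive curvature on the fibers, and make it invariant by averaging its logarithm. Put
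$$\rho=e^{R(1-|\tau|^2)}(\rho')^{1-\chi}(\rho'')^{\chi},$$
where $\chi(|\tau|)$ is a cut-off function with small support, equal to $1$ near $0$. The form $\Omega=\omega_\rho$ is positive on the fibers, hence K\"ahler for a large constant $R$.

Let $\psi$ be given by Theorem \ref{Dir}, and put $\nu=e^{-\psi}\rho$. Then $\nu$ is invariant, $\omega_\nu>0$, $\omega_\nu^{m+1}=\epsilon\,\Omega^{m+1}$, and $\nu_1$ solves \eqref{sol}. We claim that
\begin{equation}\label{psi}
0\le\psi\le C,\qquad\|d\psi\|\le C.
\end{equation}
An interior minimum of $\psi$ would force $\epsilon\ge1$, so $\psi\ge0$. Next, $\Box\psi>-(m+1)$, where $\Box=\operatorname{tr}_\Omega i\partial\db$. So $\psi$ is at most the solution $b$ of $\Box b=-(m+1)$, $b|_{\partial\X}=0$. Finally,
$$\int_\X|\partial\psi|^2\,\Omega^{m+1}=-\int_\X\psi\,\Box\psi\,\Omega^{m+1}\le(m+1)\int_\X\psi\,\Omega^{m+1}\le C.$$

{\it Step 2: the total mass of $i\partial\db F$.} Use Lemma \ref{Stokes} with $c=1$. By hypothesis $I(0)=0$. Away from $X_0$ the field $Z=\xi'/(i\tau)$ is a lift, and $h=\tau\Div_\nu Z$. Since $\nu_1$ solves \eqref{sol}, formula \eqref{mean} gives
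$$I(1)=\int_{X_1}h\,\nu_1=-e^{-F(1)}\,\partial_\tau F(1).$$
The function $F$ is radial, $F(1)$ is independent of $\epsilon$, and $\mu_\nu$ takes values in a fixed polytope. Green's formula and \eqref{St} therefore give
\begin{equation}\label{mass}
\int_Di\partial\db F=2\pi\,\partial_\tau F(1)=\frac{e^{F(1)}}{m+1}\int_\X v(\mu_\nu)\,\omega_\nu^{m+1}\le C\epsilon.
\end{equation}

{\it Step 3: the lifts.} Take $H$ and $\grad'$ as in Lemma \ref{curv}. On each fiber solve
$$-\Div_{\nu_\tau}\grad'u=\Div_\nu H+\partial_\tau F,\qquad\int_{X_\tau}u\,\nu_\tau=0.$$
The operator on the left is elliptic and self-adjoint in $L^2(\nu_\tau)$, and its kernel consists of the constants. The right side has mean zero by \eqref{mean}. So $u$ exists, is unique, and is smooth on $\X$. Put $V_\epsilon=H+\grad'u$.

By \eqref{psi}, the measures $\nu_\tau$ are uniformly comparable with $\Omega^m|_{X_\tau}$. Hence Lemma \ref{curv} and \eqref{mass} give $\|\db V_\epsilon\|^2\le C\epsilon$. For the same reason the Poincar\'e inequality $\|u\|_\tau\le C\|\grad'u\|_\tau$ holds uniformly, because the mean of a function minimizes its $L^2$-distance to the constants. Multiplying the equation by $\bar u$ and integrating gives
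$$\int_{X_\tau}|\grad'u|^2\,\nu_\tau=\int_{X_\tau}(\Div_\rho H-H\psi)\,\bar u\,\nu_\tau.$$
Thus $\|\grad'u\|_\tau\le C(1+\|H\psi\|_\tau)$, and \eqref{psi} gives $\|V_\epsilon\|\le C$.
\end{proof}

\section{Symmetries of the Kuranishi family}

The group $G$ acts unitarily on $\mathcal H$ and preserves the equations \eqref{Kur}. By uniqueness,
\begin{equation}\label{equiv}
\gamma_*\varphi(t)=\varphi(\gamma_*t)\qquad(\gamma\in G).
\end{equation}

Suppose that (4) fails. Since $G$ is generated by its circle subgroups, there are a homomorphism $\lambda:S^1\to G$, a nonzero $e\in B$ and an integer $\kappa\ge1$ with $\lambda(s)_*e=s^\kappa e$. Pulling back the Kuranishi family by $\tau\mapsto\tau^\kappa e$ gives
\begin{equation}\label{deg}
\X=M\times D,\qquad X_\tau=M_{\tau^\kappa e}.
\end{equation}
By \eqref{equiv}, $S^1$ acts holomorphically on $\X$ by $s\cdot(x,\tau)=(\lambda(s)x,s\tau)$. Let $\xi$ be its generator.

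\begin{lemma}\label{KS}
For the family \eqref{deg} there are $r,C>0$ such that every lift $V$ along $X_\tau$, $0<|\tau|<r$, satisfies
$$|\tau|^{-1}\le C\bigl(\|V\|_\tau+|\tau|^{-\kappa}\,\|\db V\|_\tau\bigr).$$
\end{lemma}

\begin{proof}
The field $E=\partial/\partial\tau$ of the product $M\times D$ is a lift, and $(\db E)(T_{\bar j})$ is the $(1,0)$-part of $[T_{\bar j},E]=E(\varphi^k{}_{\bar j})\,\partial_k$. So, with $s=\tau^\kappa$,
$$\db E=\kappa\tau^{\kappa-1}A_s,$$
where $A_s\in A^{0,1}(T'M_{se})$ is smooth in $s$ and $A_0=e$.

Give $M_{se}$ the volume form $\sigma$ and a Hermitian metric that is smooth in $s$ and equals $g$ at $s=0$. Since $\db_f^*e=0$, we have $\db^*A_s=O(|s|)$. As $V-E$ is tangent to $X_\tau$, integration by parts gives
$$\kappa\tau^{\kappa-1}(A_s,A_s)=(\db V,A_s)-(V-E,\db^*A_s).$$
Here $(A_s,A_s)\to(e,e)>0$ as $s\to0$. Also $\|V-E\|_\tau\le C\|V\|_\tau$, because $V\tau=1$ bounds $|V|$ from below. Hence $|\tau|^{\kappa-1}\le C(\|\db V\|_\tau+|\tau|^\kappa\|V\|_\tau)$ for small $\tau$.
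\end{proof}

We recall two textbook facts.

(a) For a smooth family of self-adjoint strongly elliptic operators on a compact manifold, the dimension of the kernel is upper semicontinuous. If it is constant, the projection onto the kernel is smooth in the parameter \cite[\S7.1]{Kod}. When $T\subset\Aut(M_t)$ for all $t$, this applies to the Lie algebra of $\Aut^T(M_t)$. Indeed, that algebra is the kernel of $\db^*\db+\sum\mathcal L_{\eta_k}^*\mathcal L_{\eta_k}$ on sections of $T'M_t$, where $\mathcal L$ is the Lie derivative.

(b) The Zariski closure of a compact subgroup $G$ of a complex linear algebraic group is isomorphic to the complexification $G^\bfC$, of complex dimension $\dim G$ \cite[Chapter 5, \S2]{OV}. This applies inside $\Aut^T(M_t)$, which is linear algebraic because $M_t$ is Fano.

\begin{proof}[Proof of Theorem \ref{Main}]
Assume (4). By \eqref{equiv}, $T\subset G\subset\Aut(M_t)$ for all $t$. Proposition \ref{open} then gives (1) after shrinking $B$. By (b), $G^\bfC\subset\Aut_0^T(M_t)$. By (a) and Lemma \ref{Mats}, $\dim_\bfC\Aut^T(M_t)\le\dim G$ for small $t$. So $\Aut^T_0(M_t)\cong G^\bfC$ for all small $t$, including $t=0$. This is (3), and (3) implies (2).

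It remains to show that each of (1) and (2) implies (4). Suppose that one of them holds and that (4) fails. Then $T\subset\Aut(M_t)$ for all $t$, so $T\times S^1$ acts holomorphically on the family \eqref{deg}.

Suppose that (2) holds. By (a), the $T$-invariant holomorphic field $\xi'|_{X_0}$ extends to a smooth field $Y$ on $\X$ that is tangent to the fibers and holomorphic on each of them. Then $V=(\xi'-Y)/(i\tau)$ is a bounded lift on $\X\setminus X_0$ with $\db V=0$. This contradicts Lemma \ref{KS} as $\tau\to0$.

Suppose that (1) holds. Then $X_1=M_e$ has a $v$-soliton, and $\Fut_v(X_0,\xi)=0$ by \eqref{Fut0}. Apply Lemma \ref{KS} to the lifts $V_\epsilon$ of Proposition \ref{lifts}. Squaring and integrating over $\delta<|\tau|<r$ gives
$$\log(r/\delta)\le C\,(1+\delta^{-2\kappa}\epsilon),$$
with $C$ independent of $\delta$ and $\epsilon$. Taking $\epsilon=\delta^{2\kappa}$ and letting $\delta\to0$ gives a contradiction.
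\end{proof}

\begin{remark}
The proof is unchanged if $\mathcal H$ is replaced by a $G$-invariant complex subspace, and $B$ by its intersection with that subspace. In particular the theorem also holds for the subfamily parametrized by the $T$-fixed part of $\mathcal H$, where $T\subset\Aut(M_t)$ is automatic.
\end{remark}

\end{document}
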